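\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs,enumitem}
\usepackage[margin=3cm]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{maintheo}{Theorem}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\newcommand{\adeg}{\operatorname{\widehat{deg}}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dpos}{\operatorname{dp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\EE}{\mathbb E}
\newcommand{\Sph}{\mathbb S}
\newcommand{\XX}{\mathscr X}
\newcommand{\e}{\mathrm e}

\title[Hilbert-Samuel formula over adelic curves]{A short proof of the Hilbert-Samuel formula over adelic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

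\begin{document}

\begin{abstract}
Chen and Moriwaki proved that, over a proper adelic curve, the $\chi$-volume of an ample line bundle with semi-positive metrics equals its arithmetic self-intersection number. We give a short proof of this theorem in full generality, by averaging the determinant of a monomial basis over the choice of the sections that define it.
\end{abstract}

\maketitle

\section*{Introduction}

For an ample line bundle $L$ on a projective variety $X$ of dimension $d$, the dimension of $H^0(X,L^{\otimes n})$ grows like $(L^d)n^d/d!$. The elementary proof of this fact cuts $X$ by hyperplanes. In the arithmetic version, due to Gillet and Soul\'e \cite{GS}, the dimension is replaced by the Arakelov degree and $(L^d)$ by an arithmetic intersection number. Over number fields, other approaches to these asymptotics were found by Abbes and Bouche \cite{AB}, by Rumely, Lau and Varley \cite{RLV} and by Ni \cite{Ni}, among others.

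Chen and Moriwaki \cite{CM20,CM21} have extended Arakelov geometry to proper adelic curves. Such a curve is a field $K$ with a family of absolute values, indexed by a measure space, for which the product formula holds. The main theorem of \cite{CM22} is the Hilbert-Samuel formula in this setting. We reprove it in the following form (see Theorem \ref{Thm: HS}).

\begin{maintheo}
Let $X$ be an integral and geometrically reduced projective $K$-scheme of dimension $d$. Let $\overline L=(L,\varphi)$ be an adelic line bundle on $X$, with $L$ ample and every metric $\varphi_\omega$ semi-positive. Then the following limit exists, and
\[
\widehat{\operatorname{vol}}_\chi(\overline L):=\lim_{n\to+\infty}\frac{\adeg\big(H^0(X,L^{\otimes n}),(\|\cdot\|_{n\varphi_\omega})_{\omega}\big)}{n^{d+1}/(d+1)!}=(\overline L{}^{d+1}).
\]
\end{maintheo}

In \cite[Theorem 4.5.1]{CM22} the scheme $X$ is integral, and either $K$ is perfect or $X$ is geometrically integral. In both cases $X$ is geometrically reduced, so that statement is contained in the one above.

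The only earlier proof in this generality that we know is that of \cite{CM22} (see also the book \cite{CM24}). It has four parts. The existence of the limit comes from Harder-Narasimhan filtrations, Okounkov bodies, and a slope estimate for tensor products proved by invariant theory. The difference of the two sides is shown to be independent of the metrics by means of the equality between relative volume and Monge-Amp\`ere energy \cite{BB,BE}, which itself rests on Bergman kernel asymptotics and on the reduced fibre theorem. One inequality then follows from a computation on projective space, and the other from a reduction to a trivially valued field.

The proof below uses none of these results. Its model is the identity
\[
s_0^n\wedge s_0^{n-1}s_1\wedge\cdots\wedge s_1^n=\det(s_0,s_1)^{n(n+1)/2}\,\theta_n
\]
for two linear forms on $\mathbb P^1$, where $\theta_n$ does not depend on $s_0,s_1$. In general, if $L$ is very ample, then $d+1$ generic sections $s=(s_0,\ldots,s_d)$ give a monomial basis in each large degree $n$. Its determinant $\eta_n(s)$ equals $R(s)^{\binom{n+d}{d+1}}\theta_n$ up to factors of lower order, where $R$ is the resultant of $X$. At each place we average $\ln\|\eta_n(s)\|$ over sections of norm one. The average of $\ln|R|$ is essentially the local intersection number, so we only need the average of $\ln\|\eta_n(s)\|$ to be small. Hadamard's inequality bounds it from above. To bound it from below, we evaluate the basis at points, some of which lie on the hyperplane $s_d=0$, so that the matrix is block triangular. The other points can be chosen \emph{before} $s_d$, and a random section is not small at a point given in advance. The resulting error is bounded by an integrable function of the place, and it becomes negligible when $L$ is replaced by a high power.

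Several ingredients are borrowed. The factorization of $\eta_n$ is a concrete form of Cayley's description of the resultant as the determinant of a Koszul complex \cite{GKZ}, and of the Knudsen-Mumford expansion \cite{KM}, which Boucksom and Eriksson \cite{BE} applied to non-Archimedean volumes. Bases made of monomials in a few sections appear in \cite{RLV}, and the arithmetic induction on hyperplane sections in \cite{AB}. Maximal Vandermonde determinants come from the theory of Fekete points \cite{BB,BE}, and are related to resultants in \cite{DR}. The closest work in spirit is that of Ben Yaacov \cite{BY}. Over one non-Archimedean field, it compares volumes of spaces of polynomials with an intersection number defined through Chow forms and generic hypersurfaces. What we believe to be new is the averaging inequality of Lemma \ref{Lem: recursion}, and its use to get one estimate valid at all places (Proposition \ref{Pro: local estimate}).

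After recalling the foundational facts that we need, we factor $\eta_n$ in Section \ref{Sec: monomial}. Section \ref{Sec: mean} defines the averages, Section \ref{Sec: bounds} proves the local estimate, and Section \ref{Sec: HS} integrates it.

\section*{Notation and preliminaries}

\subsection{}
We fix a proper adelic curve $S=(K,(\Omega,\mathcal A,\nu),(|\cdot|_\omega)_{\omega\in\Omega})$, with the conventions of \cite{CM22}: $K$ is countable or $\mathcal A$ is discrete, and the Archimedean absolute values extend the usual one of $\mathbb Q$. The set $\Omega_\infty$ of Archimedean places has finite measure. The completion of $K$ at $\omega$ is written $K_\omega$. A function on $\Omega$, measurable or not, is called \emph{dominated} if its absolute value is bounded by an integrable function. We also fix an integral and geometrically reduced projective $K$-scheme $X$ of dimension $d$.

\subsection{}\label{Sub: adelic}
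An adelic line bundle $\overline L=(L,\varphi)$ on $X$ is a line bundle with a dominated and measurable family of continuous metrics $\varphi_\omega$ on the analytic spaces $X_\omega^{\mathrm{an}}$. We use only the following consequences of the definition \cite[Proposition 6.1.12, Theorems 6.1.13 and 6.1.32]{CM20}. Let $f_1,\ldots,f_N$ be a basis of $H^0(X,L)$ and $\|\cdot\|_\omega$ be the supremum norm. There is an integrable function $C$ such that
\begin{equation}\label{Equ: dominated norms}
\Big|\ln\big\|\textstyle\sum_ja_jf_j\big\|_\omega-\ln\max_j|a_j|_\omega\Big|\leqslant C(\omega)\qquad(a\in K_\omega^N\setminus\{0\})
\end{equation}
and, if $L$ is globally generated,
\begin{equation}\label{Equ: dominated metrics}
\Big|\ln\max_j|f_j|_{\varphi_\omega}(x)\Big|\leqslant C(\omega)\qquad(x\in X_\omega^{\mathrm{an}}).
\end{equation}
For a non-zero $\theta\in\det H^0(X,L)$, let $\|\theta\|_{\omega,\det}$ be the infimum of $\prod_j\|v_j\|_\omega$ over all decompositions $\theta=v_1\wedge\cdots\wedge v_N$ over $K_\omega$. The function $\omega\mapsto-\ln\|\theta\|_{\omega,\det}$ is integrable. Its integral does not depend on $\theta$, and is the Arakelov degree $\adeg H^0(X,\overline L)$.

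At a real place we compute over $\mathbb C$, and we write $K_\omega=\mathbb C$. Splitting sections into real and imaginary parts shows that \eqref{Equ: dominated norms} persists with a larger $C$, and that $\ln\|\theta\|_{\omega,\det}$ changes by at most $N\ln 2$.

\subsection{}
Let $V$ be a finite-dimensional normed space over $K_\omega$ which generates $L_\omega$. The associated \emph{quotient metric} $\psi$ is defined by $\sup_{v\neq0}|v|_\psi(x)/\|v\|=1$ for all $x$. A metric is \emph{semi-positive} if it is a uniform limit of roots of quotient metrics on powers of $L_\omega$ \cite[\S2.3]{CM20}. At an Archimedean place and for $L$ ample, this is equivalent to plurisubharmonicity \cite[\S7]{BE}. We write $\dist(\psi,\psi')=\sup\big|\ln(|\cdot|_\psi/|\cdot|_{\psi'})\big|$.

For $L$ globally generated, we use the default of positivity of \cite[Chapter 2]{CM20},
\[
\dpos(\varphi_\omega)=\sup_{x\in X_\omega^{\mathrm{an}}}\;\inf_{0\neq v\in H^0(X_\omega,L_\omega)}\ln\frac{\|v\|_\omega}{|v|_{\varphi_\omega}(x)}\geqslant0.
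\]
It is a dominated function of $\omega$, by \eqref{Equ: dominated metrics}. It vanishes on quotient metrics, is $2$-Lipschitz for $\dist$, and is sub-additive under tensor products, as one sees by multiplying sections. By the lemma on sub-additive sequences, a semi-positive metric therefore satisfies
\begin{equation}\label{Equ: dp}
\frac{\dpos(m\varphi_\omega)}m\leqslant\dpos(\varphi_\omega),\qquad\lim_{m\to+\infty}\frac{\dpos(m\varphi_\omega)}m=0.
\end{equation}

\subsection{}\label{Sub: resultant}
Suppose that $L$ is very ample, and put
\[
E=H^0(X,L),\qquad N=\dim_KE,\qquad\delta=(L^d).
\]
Let $\mathbb A=\Spec\Lambda$ be the affine space attached to $E^{d+1}$. The \emph{resultant}, or Chow form, is a polynomial $R\in\Lambda$ whose divisor is the push-forward of the incidence variety
\[
\{(x,s)\in X\times\mathbb A\,:\,s_0(x)=\cdots=s_d(x)=0\}.
\]
Suppose further that $t_0,\ldots,t_d\in E$ have no common zero, and normalize $R$ by $R(t_0,\ldots,t_d)=1$. For a semi-positive metric $\psi$ on $L_\omega$, let $\lambda_\omega(\psi)$ be the local intersection number of the divisors $\dv(t_i)$ with the Green functions $-\ln|t_i|_\psi$. We need three facts from the construction of the intersection product in \cite[Chapters 3 and 4]{CM21}.
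\begin{enumerate}[label=\rm(\alph*)]
\item\label{Item: global} If all $\varphi_\omega$ are semi-positive, then $\omega\mapsto\lambda_\omega(\varphi_\omega)$ is integrable, with integral $(\overline L{}^{d+1})$. This number is homogeneous of degree $d+1$ in $\overline L$.
\item\label{Item: Lipschitz} One has $|\lambda_\omega(\psi)-\lambda_\omega(\psi')|\leqslant(d+1)\delta\dist(\psi,\psi')$.
\item\label{Item: Chow} Let $\psi$ be the quotient metric of a norm on $E_\omega$. If $\omega$ is non-Archimedean and the norm is ultrametric with an orthogonal basis, then $\lambda_\omega(\psi)$ is the logarithm of the corresponding Gauss norm of $R$. If $\omega$ is Archimedean and the norm is Hermitian, then $\lambda_\omega(\psi)$ is the mean of $\ln|R|$ over the product of $d+1$ unit spheres, plus $\frac12(d+1)\delta\sum_{\ell=1}^{N-1}1/\ell$.
\end{enumerate}
Fact \ref{Item: Chow} is \cite[Theorem 3.9.7]{CM21}. It is the local form of the classical expression of heights by Chow forms \cite{Ph,BGS}.

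\section{Monomial bases in generic sections}\label{Sec: monomial}

In this section $L$ is very ample and no metric is involved. Let $F$ be the fraction field of $\Lambda$, and $s_0,\ldots,s_d\in E\otimes\Lambda$ be the universal sections. For $-1\leqslant i\leqslant d$, put
\[
\XX_i=\{s_{i+1}=\cdots=s_d=0\}\subseteq X\times\mathbb A.
\]
Thus $\XX_d=X\times\mathbb A$, and $\XX_{-1}$ is the incidence variety.

\begin{lemm}\label{Lem: flag}
Each $\XX_i$ is integral of dimension $\dim\mathbb A+i$. For $i\geqslant0$, the generic fibre of $\XX_i\to\mathbb A$ is non-empty and geometrically reduced.
\end{lemm}

\begin{proof}
As $L$ is globally generated, $\XX_i$ is a vector subbundle of corank $d-i$ of $X\times\mathbb A\to X$. This gives the first assertion. Let $i\geqslant0$. Over $\overline K$, choose a smooth point of $X$ and $d-i$ sections of $L$ vanishing there with independent differentials. By the Jacobian criterion, $\XX_i\to\mathbb A$ is smooth at a corresponding point, hence at the generic point of $\XX_i$. So the generic fibre is non-empty, integral and generically smooth, and hence geometrically reduced.
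\end{proof}

We call a line bundle $M$ on $X$ \emph{sufficiently positive} if it is very ample and if $H^1(\XX_i,L^{\otimes n}\otimes M)=0$ for all $i\geqslant0$ and $n\geqslant-1$. By Serre's theorems, any line bundle becomes so after tensoring with a large power of $L$. We fix such an $M$, and put
\[
V_n=H^0(X,L^{\otimes n}\otimes M),\qquad H_{i,n}=H^0(\XX_i,L^{\otimes n}\otimes M).
\]
The $\Lambda$-modules $H_{i,n}$ are finitely generated, $H_{d,n}=V_n\otimes\Lambda$, and $H_{-1,n}$ is a torsion module. Since $\XX_{i-1}$ is the Cartier divisor of $s_i$ on $\XX_i$, we have exact sequences
\begin{equation}\label{Equ: exact}
0\longrightarrow H_{i,n-1}\xrightarrow{\ s_i\ }H_{i,n}\longrightarrow H_{i-1,n}\longrightarrow0\qquad(0\leqslant i\leqslant d,\ n\geqslant0).
\end{equation}
In particular $V_0$ generates every $H_{i,0}$.

\begin{defi}
For $0\leqslant i\leqslant d$, choose a family $B_{i,0}$ in $V_0$ which restricts to a basis of $H_{i,0}\otimes F$. Put $B_{-1,n}=\varnothing$, and define families in $V_n\otimes\Lambda$ by
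\[
B_{i,n}=s_iB_{i,n-1}\sqcup B_{i-1,n}\qquad(0\leqslant i\leqslant d,\ n\geqslant1).
\]
Let $r_{i,n}$ be the number of members of $B_{i,n}$, and $T_{i,n}$ be the quotient of $H_{i,n}$ by the submodule that they generate. Let $\eta_n\in\det(V_n)\otimes\Lambda$ be the exterior product of the members of $B_{d,n}$.
\end{defi}

By \eqref{Equ: exact} and induction, $B_{i,n}$ restricts to a basis of $H_{i,n}\otimes F$. Hence $T_{i,n}$ is a torsion module and $r_{d,n}=\dim_KV_n$. Each member of $B_{i,n}$ is the product of a monomial of degree $n$ in $s_0,\ldots,s_d$ and a member of some $B_{j,0}$.

We shall use Pascal's rule in the following form. If $a_{-1,n}=a$ and $a_{i,n}=a_{i,n-1}+a_{i-1,n}$ for $0\leqslant i\leqslant d$ and $n\geqslant1$, then
\begin{equation}\label{Equ: Pascal}
a_{d,n}=\binom{n+d}{d+1}a+\sum_{j=0}^dc_{j,n}a_{j,0},\qquad c_{j,n}=\binom{n-1+d-j}{d-j}\leqslant n^d.
\end{equation}
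For real numbers, the same holds with $\geqslant$ in both the recursion and the conclusion.

\begin{prop}\label{Pro: factorization}
There are non-zero polynomials $G_0,\ldots,G_d\in\Lambda$ and, for each $n\geqslant1$, a non-zero $\theta_n\in\det(V_n)$ such that
\[
\eta_n=D_n\,\theta_n,\qquad\text{where}\quad D_n=R^{\binom{n+d}{d+1}}\prod_{j=0}^dG_j^{\,c_{j,n}}.
\]
\end{prop}

\begin{proof}
For a finitely generated torsion $\Lambda$-module $T$, put $\dv T=\sum_{\mathfrak p}\operatorname{length}(T_{\mathfrak p})[\mathfrak p]$, the sum being over the primes of height one. The snake lemma and \eqref{Equ: exact} give exact sequences $0\to T_{i,n-1}\to T_{i,n}\to T_{i-1,n}\to0$ for $n\geqslant1$, whence
\[
\dv T_{i,n}=\dv T_{i,n-1}+\dv T_{i-1,n}.
\]
The module $T_{-1,n}=H_{-1,n}$ is the direct image of a line bundle on $\XX_{-1}$, which is integral of dimension $\dim\mathbb A-1$. Its length at $\mathfrak p$ is therefore $[K(\XX_{-1}):\kappa(\mathfrak p)]$ if the generic point of $\XX_{-1}$ maps to $\mathfrak p$, and $0$ otherwise. This says that $\dv T_{-1,n}=\dv R$. The module $T_{d,n}$ is the cokernel of a square matrix with determinant $\eta_n$, so $\dv T_{d,n}=\dv\eta_n$.

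Let $G_j$ be an equation of $\dv T_{j,0}$ in the polynomial ring $\Lambda$. By \eqref{Equ: Pascal}, $\eta_n$ and $D_n$ have the same divisor. Their quotient is thus constant.
\end{proof}

\section{Mean values over the unit sphere}\label{Sec: mean}

In this section and the next, $\overline L=(L,\varphi)$ and $\overline M$ are adelic line bundles. We assume that $L$ is as in \S\ref{Sub: resultant}, that all $\varphi_\omega$ are semi-positive, and that $M$ is sufficiently positive. We work at a place $\omega$, and we choose a field $k$, two numbers $\sigma,\tau$ and a norm $\|\cdot\|'$ on $E_\omega$ as follows.

If $\omega$ is Archimedean, let $k=\mathbb C$, $\sigma=\frac12\sum_{\ell=1}^{N-1}1/\ell$ and $\tau=1+\ln N$. John's theorem gives a Hermitian norm $\|\cdot\|'$ between $\|\cdot\|_\omega$ and $\sqrt N\|\cdot\|_\omega$. We identify $E_k$ with $k^N$ by an orthonormal basis.

If $\omega$ is non-Archimedean, let $k$ be an algebraically closed valued extension of $K_\omega$ with $|k^\times|=\mathbb R_{>0}$, let $\sigma=0$, and let $\tau>0$ be arbitrary. By the ultrametric Gram-Schmidt process \cite[Proposition 1.2.30]{CM20}, $E_\omega$ has a basis $(e_j)$ such that the norm $\|\sum a_je_j\|'=\max|a_j|\,\|e_j\|_\omega$ lies between $\|\cdot\|_\omega$ and $\e^\tau\|\cdot\|_\omega$. We rescale the $e_j$ by elements of $k$ to have norm one, and use the resulting basis to identify $E_k$ with $k^N$, equipped with the maximum norm.

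In both cases we write $\Sph$ for the unit sphere of $E_k$, and we have
\begin{equation}\label{Equ: two norms}
\|\cdot\|_\omega\leqslant\|\cdot\|'\leqslant\e^{\tau-\sigma}\|\cdot\|_\omega.
\end{equation}
We put $\varepsilon=\dpos(\varphi_\omega)+\tau$.

From now on, $O(a)$ denotes a quantity of absolute value at most $(C(\omega)+c\tau)a$, where $C$ is an integrable function and $c$ is a constant. They may depend on the data fixed over $K$, but not on $n$, on a point of $\Sph^{d+1}$, or on the choices made at $\omega$. For instance $\varepsilon=O(1)$, and a constant occurring only at Archimedean places is $O(1)$.

\begin{defi}
Let $f:\Sph\to[-\infty,+\infty)$ be bounded from above. We define its \emph{mean} $\EE f\in[-\infty,+\infty)$.

If $\omega$ is Archimedean, we require $f$ to be Borel, and $\EE f$ is its integral for the unitarily invariant probability measure.

If $\omega$ is non-Archimedean, write $\|P\|$ for the largest absolute value of a coefficient of a polynomial $P$ on $k^N$. The set $\{s\in\Sph:|P(s)|=\|P\|\}$ contains all points whose reduction avoids some hypersurface. As the residue field is infinite, any finitely many of these sets meet. We fix an ultrafilter on $\Sph$ containing all of them, and let $\EE f$ be the limit of $f$ along it.

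For a function of $s=(s_0,\ldots,s_d)\in\Sph^{d+1}$, we write $\EE_i$ for the mean in the variable $s_i$, and $\EE=\EE_d\circ\cdots\circ\EE_0$.
\end{defi}

These means are additive and monotone, and they preserve constants. They ignore the values of a function on the zero set of a non-zero polynomial: this is clear for one variable $s_i$, and follows for several by induction. At a non-Archimedean place the mean also commutes with finite maxima, so that $\EE\ln|P|=\ln\|P\|$ for every polynomial $P$ on $E_k^{d+1}$.

\begin{prop}\label{Pro: mean}\leavevmode
\begin{enumerate}[label=\rm(\arabic*)]
\item\label{Item: point} For every $x\in X(k)$, one has $\EE_i\ln|s_i|_{\varphi_\omega}(x)\geqslant-\varepsilon$.
\item\label{Item: mean of R} One has $\big|\EE\ln|R|-\lambda_\omega(\varphi_\omega)\big|\leqslant(d+1)\delta\varepsilon$.
\item\label{Item: polynomial} For a fixed non-zero $P\in\Lambda$, both $\sup_{\Sph^{d+1}}\ln|P|$ and $\EE\ln|P|$ are $O(1)$.
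\end{enumerate}
\end{prop}

\begin{proof}
Let $\psi$ be the quotient metric of $\|\cdot\|'$. The ratio $|\cdot|_{\varphi_\omega}/|\cdot|_\psi$ at a point $x$ equals $\sup_{v\neq0}|v|_{\varphi_\omega}(x)/\|v\|'$. By \eqref{Equ: two norms} and the definition of $\dpos$, we get $\dist(\varphi_\omega,\psi)\leqslant\varepsilon-\sigma$.

\ref{Item: point} The function $s_i\mapsto|s_i|_\psi(x)$ is the absolute value of a linear form of norm one. The mean of its logarithm is thus that of $\ln|z_1|$ on $\Sph\subset k^N$, which is $-\sigma$. Passing from $\psi$ to $\varphi_\omega$ costs at most $\varepsilon-\sigma$.

\ref{Item: mean of R} By \S\ref{Sub: resultant}\ref{Item: Chow}, we have $\lambda_\omega(\psi)=\EE\ln|R|+(d+1)\delta\sigma$. Now apply \S\ref{Sub: resultant}\ref{Item: Lipschitz}.

\ref{Item: polynomial} In the coordinates given by a fixed $K$-basis of $E$, the logarithm of the largest absolute value of a coefficient of $P$ is integrable in $\omega$. By \eqref{Equ: dominated norms} and \eqref{Equ: two norms}, both transition matrices between this basis and our basis of $E_k$ have entries bounded by $\e^{O(1)}$. So if $bz^\beta$ is a term of $P$ with $|b|$ maximal in the coordinates of $(k^N)^{d+1}$, then $\ln|b|=O(1)$. This settles the non-Archimedean case, and gives the upper bounds in the Archimedean case. For the lower bounds there, Mahler's inequality \cite{Ma} says that the mean of $\ln|P|$ over the orbit of $z$ under the unit torus is at least $\ln|bz^\beta|-(d+1)N\deg(P)\ln2$. Averaging over $z\in\Sph^{d+1}$ gives
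\[
\EE\ln|P|\geqslant\ln|b|-\deg(P)\big(\sigma+(d+1)N\ln2\big).\qedhere
\]
\end{proof}

\section{Bounds of determinant norms}\label{Sec: bounds}

For a family $B$ of $r$ sections of $L_k^{\otimes n}\otimes M_k$ and $x=(x_1,\ldots,x_r)\in X(k)^r$, let $|\det B|(x)$ be the norm of the determinant $\det(b(x_l))_{b\in B,\,1\leqslant l\leqslant r}$ for the given metrics. For $s\in\Sph^{d+1}$ and $i\geqslant0$, let $X_i(s)\subseteq X(k)$ be the non-empty set of common zeros of $s_{i+1},\ldots,s_d$. We put
\[
\Phi_{i,n}(s)=\sup\big\{|\det B_{i,n}(s)|(x)\,:\,x\in X_i(s)^{r_{i,n}}\big\},\qquad\Phi_{-1,n}(s)=1.
\]
These functions are bounded on $\Sph^{d+1}$. In the Archimedean case they are upper semi-continuous, since $X(\mathbb C)$ is compact. The means of their logarithms are therefore defined.

\begin{lemm}\label{Lem: recursion}
For $0\leqslant i\leqslant d$ and $n\geqslant1$, one has
\[
\EE\ln\Phi_{i,n}\geqslant\EE\ln\Phi_{i,n-1}+\EE\ln\Phi_{i-1,n}-\varepsilon\,r_{i,n-1}.
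\]
\end{lemm}

\begin{proof}
Put $r=r_{i,n-1}$. Evaluate $B_{i,n}(s)$ at $r$ points $x_1,\ldots,x_r$ of $X_i(s)$ and at $r_{i-1,n}$ points of $X_{i-1}(s)$. The matrix is block triangular, because $s_i$ vanishes at the latter points. Taking the supremum over these points, we get
\begin{equation}\label{Equ: triangular}
\Phi_{i,n}(s)\geqslant\Big(\prod_{l=1}^r|s_i|_{\varphi_\omega}(x_l)\Big)\cdot|\det B_{i,n-1}(s)|(x)\cdot\Phi_{i-1,n}(s).
\end{equation}

We show that a nearly optimal $x$ can be chosen independently of $s_0,\ldots,s_i$. Let $g\in\Lambda\setminus\{0\}$ annihilate $T_{i,n-1}$. Fix $s_{i+1},\ldots,s_d$ such that $g$ does not vanish identically in the other variables. This fixes the set $X_i(s)$, and also the space $W$ of restrictions of elements of $V_{n-1}\otimes k$ to this set. Whenever $g(s)\neq0$, the family $B_{i,n-1}(s)$ spans $W$. Hence $\dim W\leqslant r$ and $\dim\bigwedge^rW\leqslant1$. As $s_0,\ldots,s_i$ vary, the functions $|\det B_{i,n-1}(s)|$ on $X_i(s)^r$ are thus all multiples of a single function. Given $0<\alpha<1$, there is therefore one $x\in X_i(s)^r$ such that
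\[
|\det B_{i,n-1}(s)|(x)\geqslant\alpha\,\Phi_{i,n-1}(s)\qquad\text{for all }s_0,\ldots,s_i\in\Sph.
\]

Insert this $x$ in \eqref{Equ: triangular}, take logarithms, and apply $\EE'=\EE_i\circ\cdots\circ\EE_0$. By Proposition \ref{Pro: mean}\ref{Item: point}, each $x_l$ contributes at least $-\varepsilon$. Letting $\alpha\to1$, we find
\[
\EE'\ln\Phi_{i,n}\geqslant\EE'\ln\Phi_{i,n-1}+\EE'\ln\Phi_{i-1,n}-\varepsilon r.
\]
This holds for all $(s_{i+1},\ldots,s_d)$ outside the zero set of a non-zero polynomial, so we may take the mean in these variables.
\end{proof}

\begin{lemm}\label{Lem: initial}
For $0\leqslant i\leqslant d$, one has $\EE\ln\Phi_{i,0}\geqslant-O(1)$.
\end{lemm}

\begin{proof}
Put $r=r_{i,0}$, embed $X$ in $\mathbb P(V_0)$, and fix a basis $(f_j)$ of $V_0$. By Lemma \ref{Lem: flag}, the geometric generic fibre of $\XX_i$ is reduced. As $B_{i,0}$ is linearly independent on it, its affine cone contains points $y_1,\ldots,y_r\in V_0^\vee\otimes\overline F$ with $\det(b(y_l))_{b\in B_{i,0},\,l}=1$. After multiplying all the $y_l$ by a suitable $h\in\Lambda\setminus\{0\}$, their coordinates $f_j(y_l)$ lie in the integral closure $\Lambda'$ of $\Lambda$ in $\overline F$, and the determinant equals $h^r$. These choices do not involve $\omega$.

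Let $s\in\Sph^{d+1}$ satisfy $h(s)\neq0$. Since $k$ is algebraically closed, evaluation at $s$ extends to a homomorphism $\Lambda'\to k$. It sends the $y_l$ to points $y_l'$ of the cone over $X_i(s)$ with $\det(b(y_l'))=h(s)^r$. In particular $y'_l\neq0$. The coordinates $f_j(y_l')$ are roots of fixed monic polynomials over $\Lambda$, evaluated at $s$. By Proposition \ref{Pro: mean}\ref{Item: polynomial}, they are bounded by $\e^{O(1)}$.

Let $x_l\in X_i(s)$ be the point under $y_l'$. There is $\rho_l>0$ such that $|v|(x_l)=\rho_l|v(y_l')|$ for all $v\in V_0$. Taking $v=f_j$ and using \eqref{Equ: dominated metrics} for $\overline M$, we get $\ln\rho_l\geqslant-O(1)$. Hence
\[
\ln\Phi_{i,0}(s)\geqslant\ln\big(\rho_1\cdots\rho_r|h(s)|^r\big)\geqslant r\ln|h(s)|-O(1).
\]
Take the mean and apply Proposition \ref{Pro: mean}\ref{Item: polynomial} to $h$.
\end{proof}

\begin{prop}\label{Pro: local estimate}
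Put $\varepsilon_\omega(\overline L)=\dpos(\varphi_\omega)+\mathbf 1_{\Omega_\infty}(\omega)(1+\ln N)$. There is an integrable function $C$ such that, for all $\omega\in\Omega$ and $n\geqslant1$,
\[
\bigg|\frac{\ln\|\theta_n\|_{\omega,\det}}{n^{d+1}/(d+1)!}+\lambda_\omega(\varphi_\omega)\bigg|\leqslant2(d+1)\delta\,\varepsilon_\omega(\overline L)+C(\omega)\frac{\ln(2n)}n.
\]
\end{prop}

\begin{proof}
Put $r=\dim_KV_n$, so that $nr$ differs from $\delta n^{d+1}/d!$ by at most a constant times $n^d$. We estimate the mean of the logarithm of
\[
\|\eta_n(s)\|:=|D_n(s)|\cdot\|\theta_n\|_{\omega,\det}.
\]

\noindent\textbf{Step 1:} \emph{upper bound.}
Let $A$ be the largest supremum norm at $\omega$ of a member of $B_{0,0},\ldots,B_{d,0}$. Then $\ln A=O(1)$ by \eqref{Equ: dominated norms}. We claim that $\|\eta_n(s)\|\leqslant A^r$ on $\Sph^{d+1}$. If $\omega$ is Archimedean, then $\|s_i\|_\omega\leqslant1$ by \eqref{Equ: two norms}. Every member of $B_{d,n}(s)$ thus has norm at most $A$, and the claim follows from the definition of the determinant norm. Otherwise write $s_i=\sum_ja_{ij}e_j$, with $a_{ij}\in k$ and $|a_{ij}|\,\|e_j\|_\omega\leqslant1$, and expand $\eta_n(s)$ by multilinearity. Each term has the form $a\,v_1\wedge\cdots\wedge v_r$, with $a\in k$, $v_l\in V_n\otimes K_\omega$ and $|a|\prod_l\|v_l\|_\omega\leqslant A^r$. The ultrametric inequality gives the claim. Hence
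\[
\EE\ln\|\eta_n\|\leqslant O(n^d).
\]

\noindent\textbf{Step 2:} \emph{lower bound.}
Put $a_{i,n}=\EE\ln\Phi_{i,n}+\varepsilon nr_{i,n}$, so that $a_{-1,n}=0$. Since $r_{i,n}=r_{i,n-1}+r_{i-1,n}$, Lemma \ref{Lem: recursion} reads $a_{i,n}\geqslant a_{i,n-1}+a_{i-1,n}$. By \eqref{Equ: Pascal} and Lemma \ref{Lem: initial}, we obtain $a_{d,n}\geqslant-O(n^d)$.

For any decomposition $\theta_n=v_1\wedge\cdots\wedge v_r$, the determinant of $B_{d,n}(s)$ at $x$ equals $D_n(s)\det(v_j(x_l))$. Expanding the last determinant gives $\Phi_{d,n}(s)\leqslant r!\,\|\eta_n(s)\|$, where the factor $r!$ can be dropped if $\omega$ is non-Archimedean. Hence
\[
\EE\ln\|\eta_n\|\geqslant-\varepsilon nr-O(n^d\ln(2n))\geqslant-\varepsilon\delta\frac{n^{d+1}}{d!}-O(n^d\ln(2n)).
\]

\noindent\textbf{Step 3:} \emph{comparison with the resultant.}
Propositions \ref{Pro: factorization} and \ref{Pro: mean}\ref{Item: polynomial} give
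\[
\EE\ln\|\eta_n\|=\ln\|\theta_n\|_{\omega,\det}+\frac{n^{d+1}}{(d+1)!}\,\EE\ln|R|+O(n^d).
\]
Combining this with Steps 1 and 2 and Proposition \ref{Pro: mean}\ref{Item: mean of R}, we bound the left-hand side of the statement by $2(d+1)\delta\varepsilon+O(\ln(2n)/n)$. That left-hand side does not depend on $\tau$, so at non-Archimedean places we may let $\tau\to0$. At a real place, returning to the real determinant norm changes $\ln\|\theta_n\|_{\omega,\det}$ by at most $r\ln2=O(n^d)$ (see \S\ref{Sub: adelic}). The estimate therefore also holds for the original norms.
\end{proof}

\section{Arithmetic Hilbert-Samuel theorem}\label{Sec: HS}

We now apply the local estimate to high powers of $L$. The theorem of the introduction is the case of the next statement where $\overline M$ is trivial.

\begin{theo}\label{Thm: HS}
Let $X$ be an integral and geometrically reduced projective $K$-scheme of dimension $d$. Let $\overline L=(L,\varphi)$ and $\overline M$ be adelic line bundles on $X$, with $L$ ample and every $\varphi_\omega$ semi-positive. Then
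\[
\lim_{p\to+\infty}\frac{\adeg H^0(X,\overline L{}^{\otimes p}\otimes\overline M)}{p^{d+1}/(d+1)!}=(\overline L{}^{d+1}).
\]
\end{theo}

\begin{proof}
By graded Noether normalization, some power $L^{\otimes m_0}$ is very ample and has $d+1$ sections without common zero. The same then holds for $L^{\otimes m}$, for every multiple $m$ of $m_0$. Fix such an $m$. Choose $n_0$ such that the line bundles $L^{\otimes(mn_0+a)}\otimes M$, for $0\leqslant a<m$, are all sufficiently positive with respect to $L^{\otimes m}$. We apply Proposition \ref{Pro: local estimate} to $\overline L{}^{\otimes m}$ and to each of these $m$ adelic line bundles.

Write a large integer $p$ as $m(n+n_0)+a$ with $0\leqslant a<m$. We obtain a non-zero $\theta_{m,p}\in\det H^0(X,L^{\otimes p}\otimes M)$ such that
\[
u_{m,p}(\omega):=\bigg|\frac{\ln\|\theta_{m,p}\|_{\omega,\det}}{(mn)^{d+1}/(d+1)!}+\frac{\lambda_\omega(m\varphi_\omega)}{m^{d+1}}\bigg|\leqslant\gamma_m(\omega)+C_m(\omega)\frac{\ln(2n)}n,
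\]
where $C_m$ is integrable and
\[
\gamma_m(\omega)=2(d+1)(L^d)\,\frac{\varepsilon_\omega(\overline L{}^{\otimes m})}m.
\]
By \eqref{Equ: dp}, applied to $\overline L{}^{\otimes m_0}$, and because $\dim_KH^0(X,L^{\otimes m})$ grows polynomially, the functions $\gamma_m$ are bounded by one integrable function and tend to $0$ pointwise.

The function $u_m=\limsup_pu_{m,p}$ is measurable, and $0\leqslant u_m\leqslant\gamma_m$. We integrate over $\Omega$, using \S\ref{Sub: resultant}\ref{Item: global}. Since the $u_{m,p}$ have an integrable bound independent of $p$, and $mn/p\to1$, Fatou's lemma gives
\[
\limsup_{p\to+\infty}\bigg|\frac{\adeg H^0(X,\overline L{}^{\otimes p}\otimes\overline M)}{p^{d+1}/(d+1)!}-(\overline L{}^{d+1})\bigg|\leqslant\int_\Omega u_m(\omega)\,\nu(\mathrm d\omega).
\]
The left-hand side does not depend on $m$. The right-hand side tends to $0$ as $m\to+\infty$, by dominated convergence.
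\end{proof}

\begin{rema}
Proposition \ref{Pro: local estimate} does not use the product formula, and the elements $\theta_n$ do not depend on the metrics. One may thus apply it to two semi-positive metrics over a single complete valued field, subtract, and let $m\to+\infty$ as above. Since the difference of the two local intersection numbers is $d+1$ times the relative Monge-Amp\`ere energy, this recovers, for integral $X$, the equality of relative volume and energy \cite[Theorem A]{BE}. That equality is an input in \cite{CM22}, whereas here it is a by-product.
\end{rema}

\end{document}
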